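# NLIE for the sine-Gordon spectrum on a strip with unconstrained integrable boundaries

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive a closed pair of nonlinear integral equations (NLIE) for the vacuum and excited states of the sine-Gordon model between two general integrable boundaries, with no relation imposed between their parameters. The equations follow from a quantum Wronskian, which we prove for every eigenvalue of the open XXZ transfer matrix. The known Dirichlet and constrained NLIE are the case in which one of the two unknown functions vanishes.

## 1 Introduction

We study the sine-Gordon field between $x_-=0$ and $x_+=L$, with action

$$
\mathcal A=\int d\tau\Big\{\int_0^L\!dx\Big[\tfrac12(\partial_\tau\phi)^2-\tfrac12(\partial_x\phi)^2+\lambda\cos\beta\phi\Big]+\sum_\pm\Big[\lambda_\pm\cos\tfrac\beta2(\phi-\phi_\pm)\mp\tfrac{\beta\gamma_\pm}{4\pi}\partial_\tau\phi\Big]_{x_\pm}\Big\}.\tag{1}
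$$

We put $\beta^2=8\pi p/(p+1)$ and $\nu=p+1$, and call the soliton mass $\mathcal M$. Solitons reflect with the Ghoshal–Zamolodchikov matrices [2], whose parameters $\eta_\pm,\vartheta_\pm$ are known functions of $\lambda_\pm,\phi_\pm$. Our conventions are those of [7]. Dirichlet conditions correspond to $|\vartheta_\pm|\to\infty$. At finite $\vartheta_\pm$ the topological charge is not conserved.

The NLIE method [3] gives the finite-size spectrum at all scales. For Dirichlet boundaries it was applied to the vacuum in [4], to bulk excited states by Ahn, Bellacosa and Ravanini [1], and to boundary bound states in [5]. For the action (1), the vacuum and the hole states were treated in [6,7]. Those papers need the constraint of [8], which imposes $|\vartheta_+|=|\vartheta_-|$ and ties $\gamma_+-\gamma_-$ to $\eta_\pm$. The ground state with a massless bulk was studied by other means in [9].

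Without the constraint, the Baxter equation of the underlying XXZ chain has no polynomial solution unless an inhomogeneous term is added to it [10,11]. The closest result to ours is that of Frahm, Klümper, Wagner and Zhang [12]. They turned the inhomogeneous equation of the isotropic chain, $p=\infty$, into an NLIE with one extra function and long-range kernels. We know of no finite NLIE for the unconstrained anisotropic chain, or for (1), at generic coupling.

In this letter we obtain one. We keep the Baxter equation homogeneous and give up the periodicity of $Q$. Non-polynomial $Q$-functions and Wronskian relations for open chains appear in [13]. The particular relation used here is modelled on the quantum Wronskian of the sinh-Gordon model [14]. The analytic structure of our $Q$ was suggested by Ruijsenaars' solution [15] of the Askey–Wilson equation, which is the Baxter equation of a chain with no sites.

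Write $\operatorname{sh}x=\sinh(x/\nu)$ and $\operatorname{ch}x=\cosh(x/\nu)$. Let $R(x)$ be the six-vertex matrix with weights $\operatorname{sh}(x+i\pi)$, $\operatorname{sh}x$, $\operatorname{sh}i\pi$, and let

$$
K(x|g,g',\varphi)=\operatorname{ch}g\operatorname{ch}g'\operatorname{ch}x+\operatorname{sh}g\operatorname{sh}g'\operatorname{sh}x\;\sigma^z+i\operatorname{sh}x\operatorname{ch}x\,(e^{i\varphi}\sigma^++e^{-i\varphi}\sigma^-).\tag{2}
$$

With $x=\theta-i\pi/2$, the double-row transfer matrix [16] on $N$ sites is

$$
\begin{aligned}\mathbf T(\theta)=\operatorname{tr}_0\,&K_0(-x-i\pi|g_2,g_4,\varphi_+)\,R_{0N}(x-\xi_N)\cdots R_{01}(x-\xi_1)\\ \times\,&K_0(x|g_1,g_3,\varphi_-)\,R_{01}(x+\xi_1)\cdots R_{0N}(x+\xi_N).\end{aligned}\tag{3}
$$

We take all $\xi_n>0$, real $\varphi_\pm$, and

$$
(g_1,g_2,g_3,g_4)=p\,(i\eta_-,\,i\eta_+,\,\vartheta_-,\,-\vartheta_+),\qquad \varphi_+-\varphi_-=\pi\kappa,\quad 0\le\kappa<1 .\tag{4}
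$$

The $\vartheta_\pm$ are real, and the $\eta_\pm$ range over the fundamental domain $0<\eta_\pm<\pi(p+1)/2p$. We leave out the degenerate values $p=1$, $\vartheta_\pm=0$ and $\eta_\pm=\pi/2p$.

The light-cone regularization of (1) has $\xi_n=\Theta$ for all $n$; the signs of the $\xi_n$ do not affect the spectrum. The identification (4) will be confirmed by the infrared limit.

## 2 Quantum Wronskian and NLIE

Set

$$
a=\frac{\pi(\nu+1)}2,\qquad \Gamma=\frac1{i\pi}\sum_jg_j,\qquad \mu_0=\frac{N-1+\Gamma}\nu,\qquad \Phi(\theta)=\prod_n\operatorname{sh}(\theta-\xi_n)\operatorname{sh}(\theta+\xi_n),
$$

$$
B(\theta)=\operatorname{sh}(2\theta)A(\theta)=\operatorname{sh}(2\theta+i\pi)\,\Phi(\theta+\tfrac{i\pi}2)\prod_{j=1}^4\operatorname{ch}(\theta-\tfrac{i\pi}2+g_j).
$$

Every eigenvalue $T(\theta)$ of (3) has the following properties [10,11].

1. It is a polynomial in $\operatorname{ch}2\theta$, with leading behaviour $2\cos(\pi\kappa)\,(e^{2\theta/\nu}/4)^{N+2}$.
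2. $T(i\pi/2)=A(i\pi/2)$ and $T(ia)=A(ia)$.
3. $T(\theta+\frac{i\pi}2)T(\theta-\frac{i\pi}2)-A(\frac{i\pi}2+\theta)A(\frac{i\pi}2-\theta)$ vanishes at each $\xi_n$ at least to the order of $\Phi$.

These are operator identities, so they extend to coinciding $\xi_n$ by continuity. Since $R(x)^\dagger=-R(-\bar x)$ and $K(x)^\dagger=K(-\bar x)$, the matrix $\mathbf T$ is Hermitian and $T$ is real for real $\theta$.

Throughout, $t=\pi k/2$. We need the ratio of double sine functions [15]

$$
\omega_r(\theta,g)=\exp\int_0^\infty\frac{dk}k\,(\cos k\theta-1)\frac{\sinh((r+1)t+ikg)}{\sinh t\,\sinh rt},
$$

continued analytically in $\theta$ and $g$. Its poles are $\pm(g+i\pi m+i\pi rn)$ and its zeros are $\pm(i\pi(r+1)-g+i\pi m+i\pi rn)$, with integers $m,n\ge0$. As $\operatorname{Re}\theta\to+\infty$ it behaves like a nonzero multiple of $\exp[(\frac{2g}{i\pi}-r-1)\frac\theta r]$. It satisfies

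$$
\frac{\omega_\nu(\theta+i\pi/2,g)}{\omega_\nu(\theta-i\pi/2,g)}=\frac{\operatorname{sh}(g-i\pi/2+\theta)}{\operatorname{sh}(g-i\pi/2-\theta)}.\tag{5}
$$

Define

$$
W_r(\theta|\{\xi_n\})=\sinh2\theta\,\sinh\frac{2\theta}r\prod_{j=1}^4\omega_r(\theta,g_j)\prod_n\cosh\frac{\theta-\xi_n}r\cosh\frac{\theta+\xi_n}r .\tag{6}
$$

**The Wronskian relation.** *For every eigenvalue $T$ there is an even function $Q\not\equiv0$ with the following properties. It is meromorphic in $|\operatorname{Im}\theta|\le a+\pi/2$, where each $j$ contributes at most a pair of simple poles $\pm(g_j+ia)$ and there are no other poles. For some constant $C$,*

$$
T(\theta)Q(\theta)=A(\theta)Q(\theta-i\pi)+A(-\theta)Q(\theta+i\pi),\tag{7}
$$

$$
Q(\theta+ia)Q(\theta-ia)-Q(\theta+ia-i\pi)Q(\theta-ia+i\pi)=C\,W_\nu(\theta|\{\xi_n\}),\tag{8}
$$

$$
Q(ia)=Q(ia-i\pi).\tag{9}
$$

*As $\operatorname{Re}\theta\to+\infty$, $Q$ is a nonzero multiple of $e^{(\mu_0-\kappa)\theta}$, up to exponentially smaller terms. If $C=0$, $\kappa$ may have to be replaced, here and below, by another real number with the same $\cos\pi\kappa$.*

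The proof takes four steps.

*Step 1: counting solutions.* The function $B$ has no real zeros. Write $B(x)=\rho(x)e^{-i\zeta(x)}$, with $\rho$ even and $\zeta$ odd and continuous. Adding the phases of the factors of $B$ gives $\zeta(\infty)=\pi(N+\frac12-\mu_0)$. On the real axis, (7) reads

$$
\mathcal DQ\equiv e^{-i\zeta}Q(x-i\pi)-e^{i\zeta}Q(x+i\pi)-vQ(x)=0,\qquad v=\operatorname{sh}(2x)\,T/\rho .
$$

The limit $\mathcal D_\infty$ of this operator at $x\to+\infty$ multiplies $e^{\mu x}$ by

$$
D(\mu)=-2i\sin(\zeta(\infty)+\pi\mu)-v(\infty)=-2i(-1)^N[\cos\pi(\mu-\mu_0)-\cos\pi\kappa].
$$

The zeros of $D$ are $\mu_0\pm\kappa+2\mathbb Z$.

Put $Q=\cosh^{4s}(\theta/4)\,(2\cosh\pi\hat k)^{-1}f$, where $\hat k=-i\,d/dx$, $f\in L^2(\mathbb R)$ and $s=\operatorname{Re}\mu_0+1$. Such a $Q$ is analytic for $|\operatorname{Im}\theta|<\pi$. After division by the weight $\cosh^{4s}(x/4)$, $\mathcal D$ acts on $f$ as a finite sum $\sum_ia_i(x)b_i(\hat k)$. The functions $a_i,b_i$ are continuous and have limits at $\pm\infty$.

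Such an operator is Fredholm if $\sum_ia_i(x)b_i(k)\ne0$ whenever $x$ or $k$ is infinite [17]. At infinite $k$ this holds because $e^{\pm i\zeta}\ne0$. At infinite $x$ it holds because $D(s+ik)\ne0$. Since $\mathcal D$ reverses parity, its block from even to odd functions is also Fredholm.

To find the index of this block, first scale $v$ to zero. Then scale $\zeta$ to zero, keeping $s+\operatorname{Re}\zeta(\infty)/\pi=N+\frac32$. The Fredholm condition holds all along this path. At its end the operator is $Q(x-i\pi)-Q(x+i\pi)$, with $s=N+\frac32$.

Its even kernel is spanned by $\cosh m\theta$ with $0\le m\le N+1$. Its cokernel is trivial, because no nonzero $2\pi i$-periodic entire function decays at both ends. The index is therefore $N+2$, and (7) has at least $N+2$ independent even solutions.

*Step 2: asymptotics.* The coefficients of $\mathcal D$ approach their limits exponentially fast. Multiply a solution by a high power of $(1+e^{-\theta/2})^{-1}$ to cut it off on the left. Take the Laplace transform of the equation, divide by $D(\mu)$, and move the inversion contour to the left. This lowers the bound on the growth rate by a fixed amount, apart from residues at the zeros of $D$.

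Repeat until a nonzero residue appears. It gives the leading term of $Q$, with an exponentially smaller remainder. This term is $e^{\mu\theta}$ with $D(\mu)=0$, times a linear function of $\theta$ if $\kappa=0$.

A nonzero residue must appear. Otherwise $Q$ decays faster than any exponential. Take $s'=s-2m<0$, and let $\|\cdot\|_*$ be the sum of the $L^2$ norms on the lines $\operatorname{Im}\theta=0,\pm\pi$. Plancherel's theorem and the periodicity of $D$ give

$$
\|e^{-s'x}Q\|_*\le c\,\|e^{-s'x}(\mathcal D_\infty-\mathcal D)Q\|,
$$

with $c$ independent of $m$. For large $X$, the part $x>X$ of the right side is at most half the left side. Hence $\|e^{-s'(x-X)}Q\|_*$ stays bounded as $m\to\infty$, which forces $Q\equiv0$.

We now impose one linear condition: the term $e^{(\mu_0+\kappa)\theta}$, or $\theta e^{\mu_0\theta}$ if $\kappa=0$, must be absent. Then $Q=O(e^{(\mu_0-\kappa)\theta})$.

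*Step 3: poles.* Solving (7) for $Q(\theta+i\pi)$ continues $Q$, together with its asymptotics, up to $\operatorname{Im}\theta=a+\pi/2$. Poles can come only from zeros of $B(-\theta)$ with $0<\operatorname{Im}\theta\le\pi\nu/2$. These are of three kinds.

The zeros $g_j+ia-i\pi$ give the allowed poles. The zero at $i\pi/2$ cancels, by property 2 and the evenness of $Q$. The zeros at $\pm\xi_n+i\pi/2$ cancel if

$$
F(x)=T(x+\tfrac{i\pi}2)Q(x+\tfrac{i\pi}2)-A(x+\tfrac{i\pi}2)Q(x-\tfrac{i\pi}2)
$$

vanishes at $\pm\xi_n$ to the order of $\Phi$. We impose this at the points $+\xi_n$, which costs $N$ linear conditions. It then holds at $-\xi_n$ as well, by property 3, by $A(\xi_n+\frac{i\pi}2)\ne0$, and by the identity

$$
T(x-\tfrac{i\pi}2)F(x)+A(x+\tfrac{i\pi}2)F(-x)=\big[T(x+\tfrac{i\pi}2)T(x-\tfrac{i\pi}2)-A(\tfrac{i\pi}2+x)A(\tfrac{i\pi}2-x)\big]Q(x+\tfrac{i\pi}2).
$$

We have imposed $N+1$ conditions in all, so a nonzero space $\mathcal V$ of solutions remains.

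*Step 4: the Wronskian.* Take any nonzero $Q\in\mathcal V$, and let $W$ be the left side of (8). It is even. The coefficients of (7) have period $i\pi\nu$, so the two functions $Q(\theta\pm i\pi\nu/2)$ solve the same difference equation. Their Casoratian is $W$. Therefore

$$
B(\tfrac{i\pi\nu}2-\theta)\,W(\theta+\tfrac{i\pi}2)=-B(\tfrac{i\pi\nu}2+\theta)\,W(\theta-\tfrac{i\pi}2).
$$

By (5), $W_\nu$ obeys the same relation, so $W/W_\nu$ has period $i\pi$. In $|\operatorname{Im}\theta|\le\pi/2$, the poles of $W$ are matched by those of $W_\nu$. The zeros of $W_\nu$ there are a double zero at $0$ and simple zeros at $\pm i\pi/2$. We check that $W$ has them too.

At $\theta=ia-i\pi$ we have $A(\theta)=0$, and property 2 gives $T(\theta)=A(-\theta)\ne0$. So (7) gives (9). Hence $W(0)=0$, and this zero is double by evenness.

At $\theta=i\pi\nu/2$ we have $\operatorname{sh}2\theta=0$ and $B(\theta)=B(-\theta)\ne0$. So (7) gives $Q(\theta+i\pi)=Q(\theta-i\pi)$ at this point, which implies $W(i\pi/2)=0$.

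Thus $W/W_\nu$ is entire. The leading terms of the two products in $W$ cancel, while $W_\nu$ behaves like $e^{2(\mu_0-1)\theta}$. The ratio is therefore $o(e^{2(1-\kappa)|\theta|})$. An entire function of period $i\pi$ with this growth is constant, which proves (8).

If the leading exponent of $Q$ lies below $\mu_0-\kappa$, the ratio tends to zero and $C=0$. A prefactor linear in $\theta$ is then impossible, since it would make $W\ne0$. This completes the proof.

**Counting functions.** Define an odd function $Z$ and an even function $Y$ by

$$
e^{iZ(\theta)}=\frac{B(-\theta)Q(\theta+i\pi)}{B(\theta)Q(\theta-i\pi)},\qquad Y(\theta)=\frac{C\,W_\nu(\theta|\{\xi_n\})}{Q(\theta+\frac{i\pi p}2)Q(\theta-\frac{i\pi p}2)} .\tag{10}
$$

By (7) and (8), both $1-e^{iZ}$ and $1+Y$ factorize:

$$
1-e^{iZ}=\frac{\operatorname{sh}(2\theta)\,T(\theta)Q(\theta)}{B(\theta)Q(\theta-i\pi)},\qquad 1+Y=\frac{Q(\theta+ia)Q(\theta-ia)}{Q(\theta+\frac{i\pi p}2)Q(\theta-\frac{i\pi p}2)} .\tag{11}
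$$

Both $Z$ and $Y$ can be taken real. Indeed, $Q^*(\theta)=\overline{Q(\bar\theta)}$ solves (7) with $g_{3,4}\to-g_{3,4}$. By (5), multiplication by $\Omega=\omega_\nu(\theta,g_3+ia)\,\omega_\nu(\theta,g_4+ia)$ restores these signs, and $\Omega\Omega^*=1$. So $Q\mapsto\Omega Q^*$ is an antilinear involution of $\mathcal V$. We choose $Q$ to be a fixed vector, and then (10) and (11) show that $Z$ and $Y$ are real on the real axis.

The zeros of $Q$ in $|\operatorname{Im}\theta|<a$ are finite in number. Together with the real zeros of $T$, they are classified as follows.

1. *Real roots:* the $M_R$ positive zeros of $Q$.
2. *Holes:* the $N_H$ positive zeros $\theta_h$ of $T$.
3. *Complex roots:* the zeros $w$ of $Q$ with $0<\operatorname{Im}w<a$. We put $c_w=1$ if $\operatorname{Im}w<\pi$ and $d_w=1$ if $\operatorname{Im}w<\pi p/2$. Otherwise these numbers are zero. We write $M_C=\sum_wc_w$.
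4. *Special objects:* the $N_S$ real roots or holes at which $Z'<0$. The origin counts one half if $Z'(0)<0$.

As usual, we write the equations for objects in general position. This means that the real zeros of $\operatorname{sh}(2\theta)TQ$ are simple, no root has $\operatorname{Im}w=\pi$, and there are no accidental cancellations in (11). We also take $\cos\pi\kappa\ne0$.

Logarithms are continuous along their contours, with $\log(1+Y)\to0$ at infinity. Where a line carries a zero or pole of $Q$, we take the boundary value of $\log Q$ from the side of the real axis. In particular, $g_{3,4}$ stand for $g_{3,4}+i0$.

Equation (9) is a selection rule. On the imaginary axis $Q/\sqrt\Omega$ is real, and (5) gives $\sqrt{\Omega(ia)}/\sqrt{\Omega(ia-i\pi)}=-\operatorname{sign}(g_3g_4)$. So, provided $Q(ia)\neq0$, the number of purely imaginary roots with $d_w=0$ is even for $\vartheta_+\vartheta_->0$ and odd for $\vartheta_+\vartheta_-<0$.

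**Derivation of the NLIE.** For a function $F$ on a horizontal line, put

$$
\langle F\rangle=\frac1{2\pi k}\int d\theta\,e^{-ik\theta}(\log F)''.
$$

A shift of the argument by $iy$ gives a factor $e^{-ky}$. Raising the line across a zero $w$ adds $e^{-ikw}$. On the real axis, $\langle\cosh\frac{\theta-w}r\rangle=e^{-ikw}/(2\sinh rt)$ for $|\operatorname{Im}w|<\pi r/2$. Hence

$$
b\equiv\Big\langle\frac{B(-\theta)}{B(\theta)}\Big\rangle=-\frac{\sinh\frac{(p-1)t}2}{\sinh\frac{\nu t}2}-\frac{\sum_j\sinh(t+ikg_j)+2\sinh pt\sum_n\cos k\xi_n}{\sinh\nu t}.
$$

For small $\varepsilon>0$, let

$$
q_\pm=\langle Q\rangle_{\mathbb R\pm i\varepsilon},\qquad \ell=\langle1-e^{iZ}\rangle_{\mathbb R+i\varepsilon}-\langle1-e^{-iZ}\rangle_{\mathbb R-i\varepsilon},\qquad h=1+2\sum_h\cos k\theta_h,
$$

$$
S_w=2\sinh((p+2)t+ikw)-2d_w\sinh(pt+ikw).
$$

The four relations in (10) and (11) become

$$
\begin{aligned}
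\langle e^{iZ}\rangle&=b+e^{-2t}q_+-e^{2t}q_-+\textstyle\sum_w2c_w\cosh(2t+ikw),\\
\langle Y\rangle&=\langle W_\nu\rangle-e^{-pt}q_+-e^{pt}q_-+\textstyle\sum_w2d_w\sinh(pt+ikw),\\
\ell&=\langle e^{iZ}\rangle+q_+-q_-+h,\\
\langle1+Y\rangle&=2\sinh t\,(e^{\nu t}q_--e^{-\nu t}q_+)-\textstyle\sum_wS_w .
\end{aligned}\tag{12}
$$

The last line takes the place of the periodicity of $Q$ in the usual derivation. We eliminate $q_\pm$, using $\sinh\nu t+\sinh(p-1)t=2\sinh pt\cosh t$, and obtain

$$
\begin{aligned}
\langle e^{iZ}\rangle&=(1-\hat G)\,b+\hat G\,(\ell-h)-\frac{\langle1+Y\rangle}{2\sinh pt}-\sum_w\hat\psi_w,\\
\langle Y\rangle&=\langle W_\nu\rangle+\frac{b+h-\ell}{2\sinh pt}-\hat V\langle1+Y\rangle+\sum_w\hat y_w .
\end{aligned}\tag{13}
$$

Here

$$
\hat G=\frac{\sinh(p-1)t}{2\sinh pt\cosh t},\qquad \hat\psi_w=\frac{S_w}{2\sinh pt}-2c_w(1-\hat G)\cosh(2t+ikw),
$$

$$
\hat V=\frac{\cosh(p-1)t}{2\sinh pt\sinh t},\qquad \hat y_w=2d_w\sinh(pt+ikw)+\frac{c_w\cosh(2t+ikw)}{\sinh pt}-\hat VS_w .
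$$

In each of the four cases $(c_w,d_w)$ the growing exponentials cancel. For example, $c_w=d_w=1$ gives $\hat\psi_w=-2\hat G\cos kw$ and $\hat y_w=-\cos kw/\sinh pt$, the opposite of a hole.

The known terms in the second line of (13) combine into

$$
\langle W_\nu(\cdot|\{\xi_n\})\rangle+\frac{b+h}{2\sinh pt}=\langle W_p(\cdot|\{\theta_h\})\rangle .\tag{14}
$$

The $\xi_n$ cancel directly. The factors $\omega_\nu$ and $\operatorname{sh}2\theta$ are converted by the identities

$$
\sinh(\nu t+z)\sinh pt+\sinh z\sinh t=\sinh\nu t\,\sinh(pt+z),\qquad z=t+ikg_j,
$$

$$
1-\frac{\sinh\frac{(p-1)t}2}{\sinh\frac{\nu t}2}=\sinh pt\,\Big(\coth\frac{pt}2-\coth\frac{\nu t}2\Big).
$$

To return to rapidity space, introduce the kernels

$$
G(\theta)=\int_{\mathbb R}\frac{dk}{2\pi}\,\hat G\cos k\theta,\qquad U(\theta)=\frac{\tanh(\theta/p)}{2\pi p},\qquad V(\theta)=\int_{\mathbb R}\frac{dk}{2\pi}\,\hat V\,(\cos k\theta-1),
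$$

and the sources

$$
(\chi,P,\psi_w)(\theta)=2\int_0^\infty\frac{dk}k\,(\hat G,\hat P,\hat\psi_w)\sin k\theta,\qquad y_w(\theta)=2\int_0^\infty\frac{dk}k\,\hat y_w\,(1-\cos k\theta),
$$

$$
\hat P=\hat G+\frac{2\sinh\frac{(p-1)t}2\cosh\frac{\nu t}2+\sum_j\sinh(t+ikg_j)}{2\sinh pt\cosh t}.
$$

Since $Z$ is odd and bounded, its equation has no integration constant. Since $Y$ is even, its equation has one, which we call $y_0$. For $\xi_n=\Theta$ we arrive at **the NLIE**:

$$
\begin{aligned}
Z(\theta)={}&Z_0(\theta)+P(\theta)+\sum_h[\chi(\theta-\theta_h)+\chi(\theta+\theta_h)]+\sum_w\psi_w(\theta)\\
&-i\int_{\mathbb R+i\varepsilon}dx\,[G(\theta-x)-G(\theta+x)]\log\big(1-e^{iZ(x)}\big)\\
&-\int_{\mathbb R}dx\,U(\theta-x)\log\big(1+Y(x)\big),
\end{aligned}\tag{15}
$$

$$
\begin{aligned}
\log Y(\theta)={}&y_0+\log W_p(\theta|\{\theta_h\})+\sum_wy_w(\theta)\\
&-i\int_{\mathbb R+i\varepsilon}dx\,[U(\theta-x)-U(\theta+x)+2U(x)]\log\big(1-e^{iZ(x)}\big)\\
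&-\int_{\mathbb R}dx\,V(\theta-x)\log\big(1+Y(x)\big),
\end{aligned}\tag{16}
$$

where $Z_0=2N\arctan(\sinh\theta/\cosh\Theta)$. Special objects need no source terms, because the logarithm is continuous. By (11), the positions of the sources obey

$$
Z(\theta_h)=2\pi I_h,\qquad e^{iZ(w)}=1\ \ (d_w=1),\qquad Y(w-ia)=-1\ \ (d_w=0),\tag{17}
$$

with integer $I_h$, and with $Z$ and $Y$ continued analytically.

The equation for $y_0$ comes from the limit $k\to0$ of (12). There $q_+-q_-\to2M_R$ and $\pi k\,q_\pm\to\mu_0-\kappa$. The first and last lines give

$$
\frac{Z(\infty)}\pi=2N+1-2\kappa-2M_R-2M_C,
$$

$$
\frac1{2\pi^2}\int_{\mathbb R}\log(1+Y)=2M_R+\sum_we_w-\nu(\mu_0-\kappa).
$$

Here $e_w=2$ if $d_w=1$, and $e_w=p+2+2iw/\pi$ otherwise. Counting the real solutions of $e^{iZ}=1$ gives $M_R+N_H-2N_S=\lfloor Z(\infty)/2\pi\rfloor$.

When $M_R$ is eliminated, $N$ drops out as well. With $n$ the integer nearest to $\kappa$, we get the **counting equation**

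$$
p\,\alpha=N_H-2N_S-1+\Gamma-\sum_w(e_w-c_w)+\frac1{2\pi^2}\int_{\mathbb R}dx\log(1+Y),\qquad \alpha\equiv\frac{\nu\kappa-n}p .\tag{18}
$$

Equations (15)–(18) form a closed system for $Z$, $Y$, $y_0$ and the source positions. They are exact at finite $N$, in both the attractive and the repulsive regime. Every $\alpha\in[0,1)$ is reached with $n=0$ or $n=1$.

**Continuum limit and energy.** As in [1,4,7], we set $\Theta=\log(2N/l)$ with $l=\mathcal ML$, and let $N\to\infty$ term by term at fixed rapidity. The only change in (15)–(18) is

$$
Z_0(\theta)=2l\sinh\theta .
$$

For $N_S=0$, equations (16) and (18) then give $Y\sim e^{-2(1-\alpha)|\theta|}$, so the integrals converge for $\alpha<1$.

The lattice energy of [1], written in terms of the eigenvalue, is up to a constant

$$
\frac{iN}{2L}\,\partial_\theta\log\frac{T(\theta+\frac{i\pi}2)}{A(\theta+\frac{i\pi}2)}\bigg|_{\theta=\Theta}=-\frac{iN}{2L}\,\partial_\theta\log\frac{Q(\theta+\frac{i\pi}2)}{Q(\theta-\frac{i\pi}2)}\bigg|_{\theta=\Theta}.
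$$

When $q_\pm$ are taken from (12), $Y$ cancels from the transform of the last ratio. What remains is $(\ell-h-b)/(2\cosh t)$, plus one term for each root with $c_w=1$. This term is $\cos kw/\cosh t$ for $\operatorname{Im}w<\pi/2$, and $-\cos k(w-i\pi)/\cosh t$ above that line.

We drop the state-independent bulk and boundary energies and take the same limit. The result is

$$
E=\mathcal M\sum_h\cosh\theta_h-\mathcal M\sum_wc_w\cosh w-\frac{\mathcal M}{2\pi}\operatorname{Im}\int_{\mathbb R+i\varepsilon}dx\,\sinh x\,\log\big(1-e^{iZ(x)}\big).\tag{19}
$$

When (7) has a trigonometric polynomial solution, that solution satisfies (8) with $C=0$, so $Y\equiv0$. Then (15) is the NLIE of [6,7], and (18) becomes their constraint. If in addition $g_3=-g_4\to\infty$, these two parameters disappear from $P$. This leaves the Dirichlet NLIE of [1], with $g_{1,2}=i\pi(H_\mp-p)/2$ and the boundary kernel normalized as in [7].

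**IR limit.** For $l\to\infty$ the integrals containing $\log(1-e^{iZ})$ are exponentially small, and we drop them. The $Y$-integrals remain of order one. For $p>1$, $p\ne2$, the resulting equations can be solved for any number of holes.

Consider the auxiliary chain (3) with $\nu$ replaced by $p$, with $N_H$ sites of inhomogeneities $\theta_h$, and with $\kappa$ replaced by $\alpha$. A subscript $p$ will refer to this chain. For any of its eigenvalues $T_p$, the Wronskian relation supplies a function $Q_p$.

Place a complex root at $w=z+i\pi/2$ for each zero $z$ of $Q_p$ with $-\pi/2<\operatorname{Im}z<\pi(p+1)/2$. Then the solution is $Y=Y_p$ together with

$$
e^{iZ(\theta)}=e^{2il\sinh\theta+iP(\theta)}\prod_he^{i\chi(\theta-\theta_h)+i\chi(\theta+\theta_h)}\;\frac{Q_p(\theta+i\pi/2)}{Q_p(\theta-i\pi/2)} .\tag{20}
$$

To verify this, let $u_\pm=\langle Q_p\rangle_{\mathbb R\pm i\pi/2}$. Then

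$$
\sum_w2c_w\cosh(2t+ikw)=2\cosh t\,(u_+-u_-),\qquad \langle1+Y_p\rangle+\sum_wS_w=2\sinh t\,(e^{pt}u_+-e^{-pt}u_-).
$$

The root terms and the $Y$-term in the first line of (13) therefore add up to $e^{-t}u_+-e^tu_-$. This gives (20). In the second line they add up to

$$
-e^{(p-1)t}u_+-e^{(1-p)t}u_-+\sum_w2d_w\sinh(pt+ikw)=-\Big\langle Q_p\big(\theta+\tfrac{i\pi(p-1)}2\big)\,Q_p\big(\theta-\tfrac{i\pi(p-1)}2\big)\Big\rangle .
$$

With (14), this is the definition of $Y_p$. Equation (18) is the $k\to0$ limit of the last line of (12) for the auxiliary chain. Finally, the product of (20) at $\theta\pm i\pi/2$ equals $-e^{iZ_p(\theta)}$. The conditions on the complex roots thus reduce, in the usual way [3], to the Bethe equations satisfied by $Q_p$.

We now compare the hole conditions with scattering theory. In the rest of this section, $\operatorname{sh}$, $\operatorname{ch}$, $R$ and $K$ are taken with $\nu\to p$. The reflection matrices [2,7] are

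$$
\mathcal R_\pm(\theta)=r_0(\theta)\,\frac{\sigma(\eta_\pm,\theta)\,\sigma(i\vartheta_\pm,\theta)}{\cos\eta_\pm\cosh\vartheta_\pm}\,K(\theta|ip\eta_\pm,p\vartheta_\pm,\gamma_\pm),
$$

$$
\log r_0=2i\int_0^\infty\frac{dk}k\sin k\theta\,\frac{\sinh\frac{(p-1)t}2\sinh\frac{3t}2}{\sinh\frac{pt}2\sinh2t},
$$

$$
\log\sigma(x,\theta)=\int_0^\infty\frac{dk}k\frac{\cosh pkx}{\sinh pt}\,(\cos k\theta-1+i\tanh t\sin k\theta).
$$

Using $\log\operatorname{ch}x=\int_0^\infty\frac{dk}k\frac{1-\cos kx}{\sinh pt}$ and comparing integrands, we find

$$
\frac{e^{iP(\theta)+i\chi(2\theta)}}{\prod_j\operatorname{ch}(\theta-g_j)}=\prod_\pm r_0(\theta)\,\frac{\sigma(\eta_\pm,\theta)\,\sigma(i\vartheta_\pm,\theta)}{\cos\eta_\pm\cosh\vartheta_\pm}.\tag{21}
$$

At $\theta=\theta_h$ the last factor of (20) equals $T_p/A_p$ evaluated at $\frac{i\pi}2-\theta_h$, by Step 3. At that point one $R$-matrix in (3) is proportional to the permutation $\mathcal P$. We apply the Yang–Baxter equation and the identity

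$$
\operatorname{tr}_0K_0(\theta-i\pi)R_{0h}(-2\theta)\mathcal P_{0h}=\operatorname{sh}(2i\pi-2\theta)\,K_h(\theta),
$$

which follows from (2). The factor becomes an eigenvalue of

$$
\frac{\mathbf X_h}{\prod_j\operatorname{ch}(\theta_h-g_j)\prod_{h'\ne h}\operatorname{sh}(i\pi-\theta_h+\theta_{h'})\operatorname{sh}(i\pi-\theta_h-\theta_{h'})}.\tag{22}
$$

Here $\mathbf X_h$ is the ordered product that carries particle $h$ to both walls and back. Its factors are $R(-\theta_h\pm\theta_{h'})$, $K(-\theta_h|g_1,g_3,\varphi_-)$ and $K(\theta_h|g_2,g_4,\varphi_+)$.

A global conjugation by $\sigma^x$ turns the two $K$-matrices into those of $\mathcal R_-$ and $\mathcal R_+$, with angles $\pi-\varphi_-$ and $-\varphi_+$. The matrix $-e^{i\chi(\theta)}R(-\theta)/\operatorname{sh}(i\pi-\theta)$ is the soliton S-matrix, except for the sign of the transmission amplitude. Conjugation by $\sigma^z$ at every second position along the strip corrects that sign. It also shifts the relative angle by $(N_H-1)\pi$.

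By (20)–(22), the conditions $e^{iZ(\theta_h)}=1$ are therefore exactly the Bethe–Yang equations for $N_H$ solitons and antisolitons between $\mathcal R_-$ and $\mathcal R_+$, with

$$
\cos(\gamma_+-\gamma_-)=(-1)^{N_H}\cos\pi\alpha .\tag{23}
$$

All $2^{N_H}$ eigenvalues occur, with their scalar factors, for independent $\eta_\pm$ and $\vartheta_\pm$.

## 3 UV limit and conformal dimensions

For $l\to0$ the action (1) describes a free boson with Neumann conditions. Its primary dimensions are [7]

$$
\Delta_j=\frac p{p+1}\Big(j+\frac{\gamma_+-\gamma_-}{2\pi}\Big)^2,\qquad j\in\mathbb Z .\tag{24}
$$

We examine solutions without special objects in which $N_H^+$ holes move out as $\log(1/l)$. We assume that the other sources, and the weight of $\log(1+Y)$, stay at finite rapidity. After the shift $\theta\to\theta+\log(1/l)$, (15) becomes the kink equation

$$
Z_+=e^\theta+Z_*+\sum_{h=1}^{N_H^+}\chi(\theta-\theta_h)+G*\mathcal Q,\qquad \mathcal Q=2\operatorname{Im}\log\big(1-e^{iZ_+(\theta+i0)}\big).
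$$

The constant $Z_*$ collects the limits

$$
\chi(\infty)=\frac{\pi(p-1)}{2p},\quad P(\infty)=\frac{\pi(\nu-\Gamma)}p,\quad \psi_w(\infty)=\frac{\pi(e_w-\nu c_w)}p,\quad U(\infty)=\frac1{2\pi p}.
$$

The function $Y$ enters only through $\int\log(1+Y)$, which (18) determines. Substituting gives

$$
Z_*=\pi(1-\alpha+N_H-M_C)-N_H^+\chi(\infty).
$$

All dependence on $\eta_\pm$ and $\vartheta_\pm$ has cancelled, as it must, since the boundary potentials are relevant perturbations.

Write $Z_+(-\infty)=\mathcal Q_0+\pi(2I_0+1)$, with $|\mathcal Q_0|<\pi$ and $I_0\in\mathbb Z$. The kink equation at $\theta\to-\infty$ gives

$$
\mathcal Q_0=2\pi\Big[\frac p\nu(m-\alpha)+N_H^+\Big],\qquad m=N_H-M_C-2I_0-2N_H^+ .
$$

By (16), the slope of $\log Y$ on this plateau is $-2(\nu-p\alpha-m)/\nu$. It is negative for $m\le1$, which makes our assumption on $Y$ self-consistent. For $p>1$, the bound $m\le1$ follows from $|\mathcal Q_0|<\pi$.

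Now multiply the derivative of the kink equation by $\mathcal Q$ and integrate. The standard dilogarithm integrals [3] are

$$
\int Z_+'\mathcal Q=\frac{\pi^2}6-\frac{\mathcal Q_0^2}2,\qquad \int(G*\mathcal Q)'\mathcal Q=-\frac{p-1}{4p}\mathcal Q_0^2 .
$$

Together with $Z_+(\theta_h)=2\pi I_h$, they reduce (19) to

$$
E\simeq\frac1{2L}\Big[\sum_he^{\theta_h}-\int\frac{dx}{2\pi}e^x\mathcal Q\Big]=\frac\pi L\Big[\sum_hI_h-\frac{N_H^+Z_*}{2\pi}+\frac{\nu\,\mathcal Q_0^2}{16\pi^2p}-\frac1{24}\Big].
$$

Hence $E\simeq\frac\pi L(\Delta-\frac1{24})$, with

$$
\Delta=\frac p{p+1}\Big(\frac{m-\alpha}2\Big)^2+\sum_{h=1}^{N_H^+}(I_h-I_0)-\frac{N_H^+(N_H^++1)}2 .\tag{25}
$$

The $I_h$ are distinct integers larger than $I_0$, so the last two terms form a non-negative integer.

For the scattering states (20), the roots with $c_w=1$ come in pairs $\pm z+i\pi/2$. For even $M_C$ we have $m\equiv N_H$ mod 2. Then (25) belongs to one of the conformal towers (24), with the same angle (23) that was found in the infrared. In particular, $N_H=m=0$ gives $\Delta=p\alpha^2/4(p+1)$, the lowest dimension in (24).

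## 4 Conclusions and perspectives

Equations (15)–(19) extend the excited-state NLIE from Dirichlet and constrained boundaries to independent integrable boundaries. The extension needs one more real function $Y$, and the former constraint becomes the equation that fixes its normalization.

The Wronskian relation is proved for every lattice eigenvalue, and the lattice NLIE follows from it with no string hypothesis. The continuum limit is taken term by term, as in earlier work, and we have not proved its convergence. The identification with (1) rests on two analytic checks: the full non-diagonal Bethe–Yang equations in the repulsive regime, and the conformal dimensions (25) under the stated scaling assumptions. These give the same relation (23) between $\alpha$ and $\gamma_+-\gamma_-$.

We have not solved the equations numerically, nor shown that a given set of quantum numbers selects a unique solution. It also remains to identify the root configurations of breathers and boundary bound states, and to work out the degenerate parameter values, including $\alpha=1$.
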